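\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the convergence of the maximum\\ of a log-correlated Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madaule proved that the recentered maximum of a star scale invariant Gaussian field on $[0,1]^d$ converges in law to a Gumbel variable shifted by the logarithm of the derivative martingale limit. We give a short proof of this theorem, under the same hypotheses. We condition on an initial and a final time window, both of polynomial length. In between, a constant barrier suffices, and a single Poisson approximation gives the law of the maximum. The error is polynomially small, and this forces the constant in the limit law to exist. The only result on log-correlated fields that we quote is the convergence of the derivative martingale.
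\end{abstract}

\section{Introduction}

Log-correlated Gaussian fields underlie Kahane's theory of multiplicative chaos \cite{Kah}. Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV} built the critical chaos as the limit of the derivative martingale, and conjectured that this limit governs the maximum of the field. Their conjecture was proved by Madaule \cite{Mad}, who adapted the method of A\"id\'ekon \cite{Aid} for the branching random walk.

Bramson, Ding and Zeitouni treated the planar discrete Gaussian free field \cite{BDZ1} by a modified second moment method, which also gives a shorter proof for the branching random walk \cite{BDZ2}. Ding, Roy and Zeitouni \cite{DRZ} extended it to a general class of lattice fields. All these proofs first obtain sharp a priori bounds on the maximum, and then the asymptotics of its right tail. This requires barriers that are accurate up to $O(1)$ at both ends of the time interval. In \cite{Mad} the barrier estimates must in addition be carried out jointly with estimates on the spatial fluctuations of the field.

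The proof given here avoids these steps. It uses no tightness, no tail asymptotics, no curved barrier, no renewal theorem and no comparison with a tree. Its only ballot estimate is the reflection principle. We first state the result, then describe the argument and its debts to earlier work.

\subsection{Star scale invariant fields}

Fix $d\ge1$, and write $|x|:=\max_i|x_i|$ and $\gamma:=\sqrt{2d}$. As in \cite{Mad}, let $k:\R^d\to\R$ be a covariance kernel of class $\mathcal C^1$ with $k(0)=1$ and $k(x)=0$ for $|x|\ge1$. Let $(X_t(x))_{t\ge0,\,x\in\R^d}$ be the continuous centered Gaussian field with
\[
\E[X_t(x)X_{t'}(y)]=K_{t\wedge t'}(x-y),\qquad K_t(x):=\int_0^tk(e^vx)\,dv,
\]
and let $(\F_t)$ be its filtration. We set
\[
Y_t(x):=X_t(x)-\gamma t,\qquad \M_t:=\max_{x\in[0,1]^d}Y_t(x),\qquad a_t:=-\frac3{2\gamma}\log t .
\]
The additive and derivative martingales are
\[
W_t:=\int_{[0,1]^d}e^{\gamma Y_t(x)+dt}\,dx,\qquad
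M'_t:=\int_{[0,1]^d}(-Y_t(x))\,e^{\gamma Y_t(x)+dt}\,dx .
\]
The following result is needed to state the theorem.

\begin{theoremA}[{\cite[Theorem 4]{DRSV}}]
Almost surely, $M'_t$ converges as $t\to\infty$ to a limit $M'\in(0,\infty)$.
\end{theoremA}

For real $n\ge1$, with $w_+:=\max(w,0)$, define
\begin{equation}\label{defC}
T_n:=\max_{x\in[0,1/n]^d}Y_n(x),\qquad
C_n:=\frac{n^d}{\sqrt{\pi d}}\;\E\big[(T_n)_+\,e^{\gamma T_n}\big]\in(0,\infty).
\end{equation}
We prove Theorem 1.1 of \cite{Mad}, together with a formula for its constant.

\begin{theorem}\label{main}
The limit $C^*:=\lim_{n\to\infty}C_n$ exists in $(0,\infty)$, and for every $z\in\R$,
\[
\lim_{t\to\infty}\P(\M_t\le a_t-z)=\E\big[\exp(-C^*e^{\gamma z}M')\big].
\]
\end{theorem}

\subsection{Strategy of proof}

We work with a nonnegative version of the derivative martingale,
\[
Z_s:=\int_{[0,1]^d}(-Y_s(x))_+\,e^{\gamma Y_s(x)+ds}\,dx .
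\]
Theorem \ref{main} will follow from the next approximation, in which nothing is assumed about the convergence of $C_n$.

\begin{proposition}\label{key}
For every $\Theta\ge1$ there are $c,t_0>0$ such that, for all $t\ge t_0$, $n\in[\sqrt t,2\sqrt t]$ and $\theta\in[1/\Theta,\Theta]$, with $s:=t^{1/16}$,
\[
\Big|\P\Big(\M_t\le a_t+\frac1\gamma\log\frac{C_n}{\theta}\Big)-\E\big[e^{-\theta Z_s}\big]\Big|\le c\,t^{-1/40}.
\]
\end{proposition}

\paragraph{Part I: From Proposition \ref{key} to Theorem \ref{main}.}
The law of $\M_t$ does not depend on $n$. Applying the proposition with two values of $n$ therefore shows that $C_n$ changes by a factor $1+O(n^{-1/20})$ between $n$ and $2n$. These errors are summable along powers of $2$, so $C_n$ converges.

\paragraph{Part II: Outline of the proof of Proposition \ref{key}.}
We cut $[0,t]$ at the times $s$ and $m:=t-n$, and set $L:=(\log t)^2$. We pack $[0,1]^d$ with cubes of side $e^{-m}/n$. On each cube $Y_m$ is almost constant, and the maximum of $Y_t-Y_m$ is a copy of $T_n$. We count the cubes that reach the desired level at time $t$, under a constraint on $[s,m]$.

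\smallskip\noindent\textbf{Step 1.} Requiring the path to stay below $+L$ costs nothing, by a union bound.

\smallskip\noindent\textbf{Step 2.} Requiring it to stay below $-L$ instead hardly changes the conditional mean of the count given $\F_s$. Indeed the relevant paths are at distance of order $\sqrt s\gg L$ from the barrier at time $s$, and $\sqrt n\gg L$ at time $m$.

\smallskip\noindent\textbf{Step 3.} With the barrier at $-L$, the probability that two nearby cubes are both counted gains a factor $e^{-\gamma L}$. This beats every power of $t$, so a crude Chernoff bound shows that the count is conditionally Poisson.

\paragraph{Earlier ideas.}
Conditioning on an early time goes back to Lalley and Sellke \cite{LS}. The closest works are \cite{BDZ1,BDZ2}. From them we take the idea of counting blocks at time $t-n$ and of squeezing the count between two barriers with nearly the same first moment. A consistency argument is also used there to obtain the limiting constant. Formula \eqref{defC} is the analogue of Bramson's formula \cite{Bra} for the F-KPP equation. Nolen, Roquejoffre and Ryzhik \cite{NRR} exploit, for that equation, the fact that a Dirichlet boundary can be moved by a small power of $t$ without effect on the diffusive scale. The Chen--Stein method is combined with barriers in \cite{KS}, and is applied conditionally in \cite{KSS}. Lacoin \cite{Lac} gave short proofs for the critical chaos based on constant barriers. What we add is the choice of two polynomial windows, which makes both barriers flat and the error summable, and the short lower bound of Lemma \ref{lower}.

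\medskip
Section 2 collects elementary estimates. Section 3 deduces Theorem \ref{main} from Proposition \ref{key}. Section 4 studies $T_n$, and Section 5 proves Proposition \ref{key}. The Brownian formulas we need are in the Appendix.

\section{Preliminaries}

\paragraph{Convention.} The letter $c$ and the symbol $O(\cdot)$ denote constants that depend only on $d$, $k$ and $\Theta$, and may vary from line to line. Cubes are closed with sides parallel to the axes, $\osc_qf:=\max_qf-\min_qf$, and $B$ is a standard Brownian motion.

\medskip
The kernel $k$ is Lipschitz and $|k|\le1$. The following facts are read off from the covariance. The field is stationary in $x$. For each $x$, the process $Y_\cdot(x)$ is an $(\F_r)$-Brownian motion with drift $-\gamma$, so that
\begin{equation}\label{mom}
\E\big[e^{\gamma Y_r(x)}\big]=e^{-dr},\qquad \E\big[e^{2\gamma Y_r(x)}\big]=1 .
\end{equation}
For each $r\ge0$,
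\begin{equation}\label{scal}
\big(Y_{r+v}(x)-Y_r(x)\big)_{v,x}\ \text{ is independent of $\F_r$ and has the law of }\ \big(Y_v(e^rx)\big)_{v,x}.
\end{equation}
The restrictions of this increment field to two sets at distance at least $e^{-r}$ are independent.

Let $\Q_{r,y}$ be the probability with density $e^{\gamma Y_r(y)+dr}$ with respect to $\P$. By the Cameron--Martin formula, for every $x$,
\begin{equation}\label{CM}
\text{under }\Q_{r,y},\quad (Y_v(x))_{v\le r}\ \text{ has the law of }\ \Big(B_v-\gamma\int_0^v\big[1-k(e^{v'}(x-y))\big]dv'\Big)_{v\le r}.
\end{equation}
In particular $Y_\cdot(y)$ is a standard Brownian motion on $[0,r]$ under $\Q_{r,y}$.

The next lemma is all we need about spatial fluctuations.

\begin{lemma}\label{osc}
Let $\mu,a\ge0$. There is $c(\mu,a)<\infty$ such that, for all $r\ge0$ and $\delta\in(0,1]$, every cube $q$ of side at most $\delta e^{-r}$ and every $x\in q$,
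\[
\E\big[\exp\big(\mu Y_r(x)+a\,\delta^{-1/2}\osc_qY_r\big)\big]\le c(\mu,a)\,\E\big[e^{\mu Y_r(x)}\big].
\]
Consequently, if a set $A$ is covered by $N$ cubes of side $e^{-r}$, then
\begin{equation}\label{union}
\E\big[e^{\gamma\sup_AY_r}\big]\le cNe^{-dr},\qquad \E\big[e^{2\gamma\sup_AY_r}\big]\le cN .
\end{equation}
\end{lemma}

\begin{proof}
Since $k$ is Lipschitz, $|K_r(y)-K_r(y')|\le ce^r|y-y'|$. Hence
\begin{equation}\label{incr}
\E\big[(Y_r(y)-Y_r(y'))^2\big]\le ce^r|y-y'| .
\end{equation}
Tilting by $e^{\mu Y_r(x)}$ adds to $Y_r$ the function $\mu K_r(\cdot-x)$, whose oscillation on $q$ is at most $c\mu\delta$. So we may assume $\mu=0$. The centered Gaussian field
\[
V(y):=\delta^{-1/2}\big(Y_r(x+\delta e^{-r}y)-Y_r(x)\big),\qquad |y|\le1,
\]
satisfies $V(0)=0$ and $\E[(V(y)-V(y'))^2]\le c|y-y'|$. By Dudley's entropy bound and the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AT}, $\sup|V|$ has Gaussian tails, uniformly in $r$ and $\delta$. This proves the first claim. For \eqref{union}, take $\delta=1$, sum over the cubes and use \eqref{mom}.
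\end{proof}

\begin{lemma}\label{barrier}
For all $r\ge1$ and $L>0$,
\[
\P\Big(\max_{v\le r}\M_v\ge L\Big)\le c\,re^{-\gamma L},\qquad
\E\big[(LW_r)\wedge1\big]\le c\,re^{-\gamma L}+\frac{L^2}{\sqrt r}.
\]
\end{lemma}

\begin{proof}
The process $e^{\gamma\M_v+dv}$ is a supremum of martingales, and $\E[e^{\gamma\M_v}]\le c$ by \eqref{union}. It is thus a continuous submartingale. For each integer $j\ge1$, Doob's inequality gives
\[
\P\Big(\max_{j-1\le v\le j}\M_v\ge L\Big)\le e^{-\gamma L-d(j-1)}\,\E\big[e^{\gamma\M_j+dj}\big]\le ce^{-\gamma L}.
\]
Summing over $j\le\lceil r\rceil$ gives the first bound. The second follows, because by \eqref{CM}
\[
\E\Big[W_r;\ \max_{v\le r}\M_v<L\Big]\le\P\Big(\max_{v\le r}B_v<L\Big)\le\frac L{\sqrt r}.\qedhere
\]
\end{proof}

Finally we recall the Chen--Stein bound.

\begin{theoremB}[{\cite[Theorem 1]{AGG}}]
Let $(A_x)_{x\in\Gamma}$ be a finite family of events and let $\sim$ be a reflexive relation on $\Gamma$. Suppose that each $A_x$ is independent of the family $(A_{x'})_{x'\not\sim x}$. Then
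\[
\Big|\P(\text{no $A_x$ occurs})-e^{-\sum_x\P(A_x)}\Big|\le\sum_x\sum_{x'\sim x}\P(A_x)\P(A_{x'})+\sum_x\sum_{x'\sim x,\ x'\ne x}\P(A_x\cap A_{x'}).
\]
\end{theoremB}

\section{Proof of Theorem \ref{main} assuming Proposition \ref{key}}

We have $0\le Z_s-M'_s\le(\M_s)_+W_s$. By Lemma \ref{barrier} with $r=s$ and $L=(\log s)^2$, the right side tends to $0$ in probability. So by Theorem A,
\begin{equation}\label{Zconv}
Z_s\longrightarrow M'\quad\text{in probability as }s\to\infty .
\end{equation}
In particular $\E[Z_se^{-Z_s}]$ has a positive limit.

Let $n$ be large and put $t:=n^2$. Take $n_1,n_2\in[n,2n]$, labelled so that $C_{n_1}\le C_{n_2}$, and let $\theta:=\max(\frac12,C_{n_1}/C_{n_2})$. Since $C_{n_1}/\theta\le C_{n_2}$,
\[
\P\Big(\M_t\le a_t+\frac1\gamma\log\frac{C_{n_1}}\theta\Big)\le\P\Big(\M_t\le a_t+\frac1\gamma\log C_{n_2}\Big).
\]
Applying Proposition \ref{key} to both sides, we obtain
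\[
(1-\theta)\,\E\big[Z_se^{-Z_s}\big]\le\E\big[e^{-\theta Z_s}\big]-\E\big[e^{-Z_s}\big]\le c\,n^{-1/20}.
\]
Thus $1-\theta\le cn^{-1/20}$. For large $n$ this forces $\theta=C_{n_1}/C_{n_2}$, and so
\[
|\log C_{n_1}-\log C_{n_2}|\le c\,n^{-1/20}\qquad\text{for all }n_1,n_2\in[n,2n].
\]
Summing over the intervals $[2^jn,2^{j+1}n]$, $j\ge0$, shows that $\log C_n$ is Cauchy as $n\to\infty$. Hence $C_n\to C^*\in(0,\infty)$.

Now fix $z\in\R$, and apply Proposition \ref{key} with $n:=\sqrt t$ and $\theta:=C_ne^{\gamma z}$. For large $t$, this $\theta$ stays in a compact subset of $(0,\infty)$. We get
\[
\P(\M_t\le a_t-z)=\E\big[\exp(-C_ne^{\gamma z}Z_s)\big]+o(1),
\]
and the theorem follows from \eqref{Zconv} and bounded convergence.\qed

\section{The maximum on a small cube}

Let $D:=[0,1/n]^d$. Define a measure $\nu_n$ on $\R$ and a number $\kappa_n$ by
\[
\int f\,d\nu_n:=n^d\,\E\big[f(T_n)e^{\gamma T_n}\big],\qquad \kappa_n:=\int w_+\,\nu_n(dw).
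\]
With this notation $C_n=\gamma^{-1}\sqrt{2/\pi}\,\kappa_n$. The aim of this section is to show that $\kappa_n$ is insensitive to small shifts of $w$.

\begin{proposition}\label{shift}
For $n$ large enough, $1/c\le\kappa_n\le c\sqrt n$, and for every $b\in(-\infty,n^{1/4}]$,
\[
\Big|\int(w+b)_+\,\nu_n(dw)-\kappa_n\Big|\le c\,|b|\,n^{-1/8}\kappa_n .
\]
\end{proposition}

We need an upper and a lower estimate.

\begin{lemma}\label{upper}
For all $n\ge1$,
\[
\nu_n(\R)\le c,\qquad\int|w|^3\,\nu_n(dw)\le c\,n^{3/2},\qquad\nu_n\big([-n^{1/4},n^{1/4}]\big)\le c\,n^{-1/8}.
\]
\end{lemma}

\begin{proof}
Split $D$ into $N\le(2e^n/n)^d$ congruent cubes of side at most $e^{-n}$. Let $q$ be the one containing $0$, and let $\xi:=\max_qY_n-Y_n(0)\ge0$. Under $\Q:=\Q_{n,0}$ the variable $Y_n(0)$ is $\mathcal N(0,n)$, and $\E_\Q[e^{2\gamma\xi}]\le c$ by Lemma \ref{osc}. The maximum $T_n$ is attained in one of the $N$ cubes. So for $f\ge0$, stationarity and the Cauchy--Schwarz inequality give
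\[
\int f\,d\nu_n\le n^dNe^{-dn}\,\E_\Q\big[f(Y_n(0)+\xi)\,e^{\gamma\xi}\big]\le c\,\E_\Q\big[f(Y_n(0)+\xi)^2\big]^{1/2}.
\]
The first two bounds follow. For the third, note that
\[
\Q\big(|Y_n(0)|\le2n^{1/4}\big)+\Q\big(\xi>n^{1/4}\big)\le c\,n^{-1/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
For all $n\ge1$, $\int(1+w)_+\,\nu_n(dw)\ge1/c$.
\end{lemma}

\begin{proof}
We use the weight of the truncated derivative martingale of \cite{DRSV}, but read backwards in time. For a path $f$ on $[0,n]$, let
\[
H(f):=(1+f_n)\,\1\{f_v>-1\text{ for all }v\le n\}.
\]
The functional $H$ is nonnegative and nondecreasing in $f$, and $\E[H(B)]=1$ by optional stopping. For $x\in D$, set
\[
H_x:=H\big((Y_n(x)-Y_{n-v}(x))_{v\le n}\big),\qquad \mathcal E_x:=e^{\gamma Y_n(x)+dn}.
\]
By \eqref{CM} and time reversal, $\E[H_x\mathcal E_x]=1$. Moreover $H_x\mathcal E_x\le R:=(1+T_n)_+e^{\gamma T_n+dn}$, so that $H_x\mathcal E_x\le\sqrt{RH_x\mathcal E_x}$. Applying the Cauchy--Schwarz inequality in $x$ and then under $\P$,
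\begin{equation}\label{CS}
n^{-2d}=\Big(\E\int_DH_x\mathcal E_x\,dx\Big)^2\le\E[R]\int_D\int_D\E[H_x\mathcal E_y]\,dx\,dy .
\end{equation}

Fix $x\neq y$ in $D$ and let $j:=(n+\log|x-y|)_+\le n$. By \eqref{CM}, under $\Q_{n,y}$ the path $(Y_n(x)-Y_{n-v}(x))_{v\le n}$ has the law of
\[
v\longmapsto B_v-\gamma\int_{n-v}^n\big[1-k(e^r(x-y))\big]dr .
\]
The integrand is nonnegative, and equals $1$ for $n-j<r\le n$. So this path lies below $B_v-\gamma(v\wedge j)$. By the monotonicity of $H$ and optional stopping on $[j,n]$,
\[
\E[H_x\mathcal E_y]\le\E\big[1+B_j-\gamma j;\ 1+B_v-\gamma v>0\text{ for all }v\le j\big]\le c\,e^{-dj}(1+j)^{-3/2}.
\]
For $j\ge1$ the last inequality follows from \eqref{killed} and \eqref{pbound}. For $j\le1$ it holds because the expectation is at most $\E[H(B)]=1$. We now integrate over $y$, writing $|x-y|=e^{j-n}$ when $j>0$:
\[
\int_D\E[H_x\mathcal E_y]\,dy\le c\,e^{-dn}\Big(1+\int_0^\infty(1+j)^{-3/2}dj\Big)\le c\,e^{-dn}.
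\]
Inserting this and $\E[R]=e^{dn}n^{-d}\int(1+w)_+\,\nu_n(dw)$ into \eqref{CS} gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shift}]
For $b\le n^{1/4}$ we have $|(w+b)_+-w_+|\le|b|\,\1\{w\ge-n^{1/4}\}$. By Lemma \ref{upper} and Markov's inequality,
\[
\Big|\int(w+b)_+\,\nu_n(dw)-\kappa_n\Big|\le|b|\,\big(c\,n^{-1/8}+n^{-1/4}\kappa_n\big).
\]
Taking $b=1$ and using Lemma \ref{lower} gives $\kappa_n\ge1/c$ for large $n$. The last display then yields the stated inequality. Finally $\kappa_n\le c\sqrt n$ by Lemma \ref{upper} and H\"older's inequality.
\end{proof}

\section{Proof of Proposition \ref{key}}

Throughout this section $t$ is large, $n\in[\sqrt t,2\sqrt t]$ and $\theta\in[1/\Theta,\Theta]$. We set
\[
s:=t^{1/16},\quad m:=t-n,\quad L:=(\log t)^2,\quad \ell:=\frac{e^{-m}}n,\quad \eta:=n^{-1/4},\quad u:=a_t+\frac1\gamma\log\frac{C_n}\theta .
\]
By Proposition \ref{shift},
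\begin{equation}\label{level}
e^{-\gamma u}=\frac{\theta\,t^{3/2}}{C_n}\le c\,t^{3/2},\qquad|u|\le c\log t .
\end{equation}

Let $\Gamma$ be the set of points $x\in(1+t^{-2})\ell\,\mathbb Z^d$ such that the cube $q_x:=x+[0,\ell]^d$ is contained in $[0,1]^d$. Then $\#\Gamma\le\ell^{-d}$, and distinct cubes are at distance at least $t^{-2}\ell$. The remaining set $G:=[0,1]^d\setminus\bigcup_xq_x$ lies in a union of slabs of total width at most $ct^{-2}$, each of which may be taken of width at least $t^{-2}\ell\ge e^{-t}$. Hence $G$ has volume at most $ct^{-2}$, and is covered by $ct^{-2}e^{dt}$ cubes of side $e^{-t}$.

For $x\in\Gamma$, let $T^x:=\max_{q_x}(Y_t-Y_m)$. By \eqref{scal}, $T^x$ is independent of $\F_m$ and has the law of $T_n$. By Lemma \ref{upper},
\begin{equation}\label{ET}
\E\big[e^{\gamma T^x}\big]\le c\,n^{-d}.
\end{equation}
We introduce the events, counts and conditional means
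\[
A_x^\pm:=\Big\{\max_{s\le r\le m}Y_r(x)<\pm L,\ \ Y_m(x)+T^x>u\mp\eta\Big\},\qquad
N^\pm:=\sum_{x\in\Gamma}\1_{A_x^\pm},\qquad\lambda^\pm:=\E[N^\pm\mid\F_s].
\]
Note that $A_x^-\subset A_x^+$. The following three lemmas correspond to the three steps of the outline, and are proved in the next subsections.

\begin{lemma}\label{sandwich}
Outside an event of probability at most $ct^{-1/2}$,
\[
N^-\ge1\ \Longrightarrow\ \M_t>u\ \Longrightarrow\ N^+\ge1 .
\]
\end{lemma}

\begin{lemma}\label{first}
For both signs, $\E\big[|\lambda^\pm-\theta Z_s|\wedge1\big]\le c\,t^{-1/40}$.
\end{lemma}

\begin{lemma}\label{poisson}
We have $\big|\P(N^-=0)-\E[e^{-\lambda^-}]\big|\le c/t$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
The variable $N^+-N^-$ is a nonnegative integer with conditional mean $\lambda^+-\lambda^-$. So Lemma \ref{first} gives
\[
\P(N^+\ne N^-)\le\E\big[(\lambda^+-\lambda^-)\wedge1\big]\le c\,t^{-1/40}.
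\]
Using Lemmas \ref{sandwich}, \ref{poisson} and \ref{first} in turn,
\[
\P(\M_t\le u)=\P(N^-=0)+O(t^{-1/40})=\E\big[e^{-\lambda^-}\big]+O(t^{-1/40})=\E\big[e^{-\theta Z_s}\big]+O(t^{-1/40}).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{sandwich}}

We discard three events.

(i) The event $\{\max_{r\le t}\M_r\ge L\}$ has probability at most $cte^{-\gamma L}$, by Lemma \ref{barrier}.

(ii) The event $\{\sup_GY_t>u\}$ has probability at most $ce^{-\gamma u}t^{-2}\le ct^{-1/2}$, by \eqref{union} and \eqref{level}.

(iii) Consider the event that some $x\in\Gamma$ satisfies both $\osc_{q_x}Y_m>\eta$ and $\max_{q_x}Y_m+T^x>u$. By Markov's inequality, its probability is at most
\[
\sum_{x\in\Gamma}e^{-\gamma u-\eta\sqrt n}\;\E\Big[e^{\gamma Y_m(x)+(\gamma+1)\sqrt n\,\osc_{q_x}Y_m}\Big]\,\E\big[e^{\gamma T^x}\big]\le c\,t^{3/2}e^{-n^{1/4}}.
\]
Here we used Lemma \ref{osc} with $\delta=1/n$, the bound \eqref{ET}, and $\#\Gamma\,e^{-dm}n^{-d}\le1$.

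Suppose that none of these events occurs. If $\M_t>u$, then by (ii) we have $\max_{q_x}Y_t>u$ for some $x\in\Gamma$. Thus $\max_{q_x}Y_m+T^x>u$, and $\osc_{q_x}Y_m\le\eta$ by (iii). Together with (i), this shows that $A_x^+$ occurs. If instead some $A_x^-$ occurs, then again $\osc_{q_x}Y_m\le\eta$ by (iii). Therefore $\M_t\ge Y_m(x)-\eta+T^x>u$.\qed

\subsection{Proof of Lemma \ref{first}}

Fix a sign, and write $b:=\pm L$, $u':=u\mp\eta$ and $\tau:=m-s$. For $x\in\Gamma$, let $\alpha:=(b-Y_s(x))_+$. If $\alpha=0$, then $\P(A_x^\pm\mid\F_s)=0$. Otherwise, given $\F_s$, the process $b-Y_{s+v}(x)$ is a Brownian motion with drift $+\gamma$ started from $\alpha$. By \eqref{killed},
\[
\P(A_x^\pm\mid\F_s)=e^{-d\tau}\int_0^\infty p_\tau(\alpha,\beta)\,e^{\gamma(\beta-\alpha)}\,\P(T_n>u'-b+\beta)\,d\beta .
\]
We extend $p_\tau(\alpha,\beta)$ by $0$ for $\beta\le0$. We use Fubini's theorem and substitute $\beta=T_n+b-u'-h$ with $h>0$. Since $e^{-d\tau}n^{-d}=e^{ds}\ell^d$, this gives the identity
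\begin{equation}\label{exact}
\P(A_x^\pm\mid\F_s)=\ell^d\,e^{\gamma Y_s(x)+ds}\,e^{-\gamma u'}\int_0^\infty e^{-\gamma h}\int p_\tau(\alpha,\,w+b-u'-h)\,\nu_n(dw)\,dh .
\end{equation}

By \eqref{level}, $|b-u'|\le2L\le n^{1/4}$. So Proposition \ref{shift} and Lemma \ref{upper} give, uniformly in $h\ge0$,
\begin{align*}
\int(w+b-u'-h)_+\,\nu_n(dw)&=\kappa_n\big[1+O\big((L+h)\,n^{-1/8}\big)\big],\\
\int(w+b-u'-h)_+^3\,\nu_n(dw)&\le c\,n^{3/2}\le c\,n^{3/2}\kappa_n .
\end{align*}
By \eqref{pbound}, the double integral in \eqref{exact} is therefore equal to
\[
C_n\,\alpha\,\tau^{-3/2}\Big[1+O\Big(Ln^{-1/8}+\frac{\alpha^2+n^{3/2}}\tau\Big)\Big].
\]
Also $e^{-\gamma u'}C_n\tau^{-3/2}=\theta\,[1+O(\eta+n/t)]$, by \eqref{level}. With $F(y):=(b-y)_+e^{\gamma y+ds}$, we arrive at
\begin{equation}\label{onepoint}
\P(A_x^\pm\mid\F_s)=\theta\,\ell^d\,F(Y_s(x))\,\big[1+O\big(Lt^{-1/16}+\alpha^2/t\big)\big].
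\end{equation}

It remains to sum over $x$. By \eqref{CM}, and since $L\le\sqrt s$,
\[
\E\big[\alpha^je^{\gamma Y_s(x)+ds}\big]=\E\big[(b-B_s)_+^j\big]\le c\,s^{j/2},\qquad j=1,3 .
\]
Hence \eqref{onepoint} yields
\[
\E\Big|\lambda^\pm-\theta\ell^d\sum_{x\in\Gamma}F(Y_s(x))\Big|\le c\,\big(Lt^{-1/16}s^{1/2}+s^{3/2}/t\big)\le c\,Lt^{-1/32}.
\]
The function $F$ is Lipschitz with constant $e^{\gamma L+ds}$. For $y\in q_x$, \eqref{incr} gives $\E|Y_s(y)-Y_s(x)|\le c(e^s\ell)^{1/2}\le ce^{-t/3}$. Since $G$ has volume at most $ct^{-2}$,
\[
\E\Big|\ell^d\sum_{x\in\Gamma}F(Y_s(x))-\int_{[0,1]^d}F(Y_s(y))\,dy\Big|\le c\,e^{\gamma L+ds-t/3}+c\,t^{-2}\sqrt s\le\frac ct .
\]
Finally, the last integral differs from $Z_s$ by at most $LW_s$, and $\E[(LW_s)\wedge1]\le cL^2t^{-1/32}$ by Lemma \ref{barrier}. As $L^2t^{-1/32}\le ct^{-1/40}$, the lemma follows.\qed

\subsection{Proof of Lemma \ref{poisson}}

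Write $x\sim x'$ if $|x-x'|\le2e^{-s}$. Given $\F_s$, the event $A_x^-$ is determined by the increments $(Y_r-Y_s)_{r\ge s}$ on $q_x$. If $x'\not\sim x$, then $q_x$ and $q_{x'}$ are at distance at least $e^{-s}$. So Theorem B applies conditionally on $\F_s$. After taking expectations, it gives
\[
\big|\P(N^-=0)-\E[e^{-\lambda^-}]\big|\le\Sigma_1+\Sigma_2,
\]
where
\[
\Sigma_1:=\sum_x\sum_{x'\sim x}\E\big[\P(A_x^-\mid\F_s)\,\P(A_{x'}^-\mid\F_s)\big],\qquad
\Sigma_2:=\sum_x\sum_{x'\sim x,\ x'\ne x}\P(A_x^-\cap A_{x'}^-).
\]
We show that both sums are at most $t^ce^{-\gamma L}$, which is enough since $L=(\log t)^2$.

\paragraph{Bound on $\Sigma_1$.}
By Markov's inequality, \eqref{mom}, \eqref{level} and \eqref{ET},
\[
\P(A_x^-\mid\F_s)\le c\,t^{3/2}\,\ell^d\,e^{\gamma Y_s(x)+ds}\,\1\{Y_s(x)<-L\}.
\]
This gives $\E[\lambda^-]\le ct^{3/2}$. Each $x$ has at most $c(e^{-s}/\ell)^d$ neighbours, so it also gives
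\[
\sum_{x'\sim x}\P(A_{x'}^-\mid\F_s)\le c\,t^{3/2}e^{-\gamma L}.
\]
Thus $\Sigma_1\le ct^3e^{-\gamma L}$.

\paragraph{Bound on $\Sigma_2$.}
Let $x\sim x'$ be distinct. We first check that
\begin{equation}\label{TT}
\E\big[e^{\gamma(T^x+T^{x'})}\big]\le c\,t^{9d}.
\end{equation}
Put $m':=m+3\log t\le t$. Then $T^x\le U^x+V^x$, where
\[
U^x:=\max_{q_x}(Y_{m'}-Y_m),\qquad V^x:=\max_{q_x}(Y_t-Y_{m'}).
\]
The two cubes are at distance at least $t^{-2}\ell\ge e^{-m'}$, so $V^x$, $V^{x'}$ and the pair $(U^x,U^{x'})$ are independent. By \eqref{scal}, $U^x$ is distributed as the maximum of $Y_{3\log t}$ on a cube of side at most $1$, and $V^x$ as the maximum of $Y_{t-m'}$ on a cube of side at most $t^3$. Hence \eqref{union} gives $\E[e^{2\gamma U^x}]\le ct^{3d}$ and $\E[e^{\gamma V^x}]\le ct^{3d}$. Now \eqref{TT} follows from the Cauchy--Schwarz inequality.

Next, let $r$ be the point of $[s,m]$ closest to $\log(1/|x-x'|)$. Either $r=m$ or $|x-x'|\ge e^{-r}$. In both cases $Y_m(x)-Y_r(x)$, $Y_m(x')$ and the pair $(T^x,T^{x'})$ are independent. Moreover $e^r\le2/|x-x'|$, because $x\sim x'$. On $A_x^-\cap A_{x'}^-$ we have $Y_r(x)<-L$, and therefore
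\[
\big(Y_m(x)-Y_r(x)\big)+Y_m(x')+T^x+T^{x'}>2u+L .
\]
By Markov's inequality, \eqref{mom}, \eqref{level} and \eqref{TT},
\[
\P(A_x^-\cap A_{x'}^-)\le c\,e^{-2\gamma u-\gamma L}\,e^{-d(m-r)}\,e^{-dm}\,t^{9d}
\le c\,t^{3+9d}\,e^{-\gamma L}\,\frac{e^{-2dm}}{|x-x'|^d}.
\]
Finally, $\sum_{x\ne x'}|x-x'|^{-d}\le c\,\ell^{-2d}\log(1/\ell)\le c\,t\,n^{2d}e^{2dm}$, the sum being over pairs in $\Gamma$. We conclude that $\Sigma_2\le c\,t^{4+10d}e^{-\gamma L}$.\qed

\appendix
\section{Brownian motion killed at zero}

By the reflection principle, Brownian motion killed at $0$ has transition density, for $\alpha,\beta,\tau>0$,
\[
p_\tau(\alpha,\beta)=\frac{e^{-(\alpha-\beta)^2/2\tau}}{\sqrt{2\pi\tau}}\big(1-e^{-2\alpha\beta/\tau}\big)
=\sqrt{\frac2{\pi\tau}}\;e^{-(\alpha^2+\beta^2)/2\tau}\sinh\frac{\alpha\beta}\tau .
\]
Since $\gamma^2/2=d$, Girsanov's theorem gives, for every measurable $f\ge0$,
\begin{equation}\label{killed}
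\E\big[f(\alpha+B_\tau\pm\gamma\tau);\ \alpha+B_v\pm\gamma v>0\text{ for all }v\le\tau\big]
=e^{-d\tau}\!\int_0^\infty\! p_\tau(\alpha,\beta)\,e^{\pm\gamma(\beta-\alpha)}f(\beta)\,d\beta .
\end{equation}
Using $1-e^{-a}\le a$ in the first expression for $p_\tau$, and $\sinh a\ge a$ and $e^{-a}\ge1-a$ in the second, we get
\begin{equation}\label{pbound}
\sqrt{\frac2\pi}\,\frac{\alpha\beta}{\tau^{3/2}}\Big(1-\frac{\alpha^2+\beta^2}{2\tau}\Big)\le p_\tau(\alpha,\beta)\le\sqrt{\frac2\pi}\,\frac{\alpha\beta}{\tau^{3/2}} .
\end{equation}

\end{document}
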